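\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\M}{\mathrm M}
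\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\PB}{\mathrm PB}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Spp}{\mathcal S^{\mathrm{pp}}}
\newcommand{\Scur}{\mathcal S^{\mathrm{cur}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bj}{\mathbf j}
\newcommand{\alt}{\mathrm A_4}
\newcommand{\sym}{\mathrm S_4}

\begin{document}
\title{Sato-Tate groups in genus 2\\over a prescribed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fit\'e, Kedlaya, Rotger, and Sutherland showed that 52 groups occur as Sato-Tate groups of abelian surfaces over number fields, and identified the 34 that occur over $\Q$. We determine which of them occur over an arbitrary number field $k$, in terms of class fields of finitely many CM fields and local symbols. We deduce that at least 26 groups occur over every $k$, and that exactly 26 occur over every sufficiently large Galois extension of $\Q$. We also give a criterion for a group to arise from a genus 2 curve over $k$. Although abelian surfaces can realize all 52 groups over one number field, curves cannot: the largest number of groups that they realize over one number field is 50.
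\end{abstract}

\section{Introduction}

The \emph{Sato-Tate group} of an abelian variety over a number field is a compact Lie group that is expected to govern the distribution of its normalized Euler factors. For abelian surfaces, Fit\'e, Kedlaya, Rotger, and Sutherland \cite[Theorem 4.3]{FKRS} proved that this group is equivalent to the \emph{Galois type}, that is, the real endomorphism algebra with its Galois action. They found exactly 52 groups, of which 35 occur over fields with a real place and 34 occur over $\Q$.

Our aim is to carry out this classification over each number field $k$ separately. Let
\[
\Scur(k)\subseteq\Spp(k)\subseteq\cS(k)
\]
be the sets of Sato-Tate groups of Jacobians of genus 2 curves, of principally polarized abelian surfaces, and of all abelian surfaces over $k$. After recalling what was known, we describe our results on three questions:
\begin{enumerate}
\item[(a)] which groups belong to $\cS(k)$;
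\item[(b)] which groups belong to $\Scur(k)$, and how large this set can be;
\item[(c)] how small these sets can be.
\end{enumerate}

Throughout, number fields lie in $\Qbar\subset\C$, complex conjugation is denoted by $c$, and $G_k=\Gal(\Qbar/k)$. We write $\End^0(A)$ for $\End(A_\Qbar)\otimes\Q$, and $(a,b)$ for a quaternion algebra or its Brauer class. Sato-Tate groups carry the names given to them in \cite[\S3]{FKRS}, and $G^0$ is the identity component of $G$.

\subsection{Earlier work}

Serre asked whether $\#\cS(k)=52$ for some $k$. Fit\'e and Guitart \cite{FG18} answered this affirmatively with an explicit multiquadratic field. They later determined the fields $M$ for which the square of an elliptic curve with CM by $M$ descends to $\Q$ up to isogeny \cite{FG20}, and with Florit they treated Jacobians over $\Q$ \cite{FFG}. Fit\'e and Sutherland \cite{FS} studied the Sato-Tate groups of twists of $y^2=x^5-x$ and $y^2=x^6+1$. The classification has been extended to threefolds in \cite{FKS}, with the base field allowed to vary. These results do not give $\cS(k)$ for a general $k$, nor do they settle Serre's question for curves.

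\subsection{The classification over $k$}

\begin{theorem}\label{main}
Let $k$ be any number field.
\begin{enumerate}
\item[(a)] The $13$ groups with identity component $\SU(2)$, $\SU(2)\times\SU(2)$, or $\USp(4)$ belong to $\cS(k)$.
\item[(b)] Each of the $32$ groups with identity component $\U(1)$ belongs to $\cS(k)$ if and only if some imaginary quadratic field satisfies its row of Table~\ref{tab1} or Table~\ref{tab2}.
\item[(c)] Each of the other $7$ groups belongs to $\cS(k)$ if and only if its row of Table~\ref{tab3} is satisfied.
\end{enumerate}
For a given $k$, only finitely many CM fields can contribute to (b) and (c).
\end{theorem}

The precise statements are Theorems~\ref{U1} and~\ref{rest}. For example, the octahedral group $O$ occurs over $k$ exactly when $k$ contains an imaginary quadratic field $M$ in which $2$ ramifies, such that the image of $G_k$ in $\Cl(M)$ is generated by the class of the prime above $2$.

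\subsection{Curves of genus 2}

For each polarized CM abelian surface over $\Qbar$ that is simple or isogenous to a square, our method gives the Sato-Tate groups of its models over $k$. This leads to a necessary and sufficient condition for membership in $\Scur(k)$ (Remark~\ref{curvesF} and Theorem~\ref{rest}). It is less explicit than Theorem~\ref{main}, since applying it requires an enumeration of CM points. It is nevertheless enough to show that Serre's question has a negative answer for curves, and to find the optimal bound.

\begin{theorem}\label{fifty}
For every number field $k$ we have $\#\Scur(k)\le\#\Spp(k)\le 50$. There is a number field of degree $48$ with $\#\Scur(k)=50$.
\end{theorem}

No other fixed degree of polarization allows all 52 groups over one field either; see Proposition~\ref{tetra}.

\subsection{Fields with few groups}

\begin{theorem}\label{twentysix}
For every number field $k$ we have $\#\cS(k)\ge\#\Scur(k)\ge26$. There is a number field $k_1$ such that, for every Galois number field $k\supseteq k_1$, both sets consist of the $13$ groups of Theorem~\ref{main}(a) and the $13$ groups
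\[
C_1,\ C_2,\ C_3,\ C_4,\ C_6,\ D_2,\ D_3,\ D_4,\ D_6,\ T,\ O,\ F,\ \U(1)\times\SU(2).
\]
\end{theorem}

None of the displayed groups occurs over $\Q$, so exactly 13 groups occur over all number fields. Our construction of $k_1$ uses the Brauer-Siegel theorem and is not effective.

\section{Squares of CM elliptic curves}\label{sec2}

Fix $M=\Q(\sqrt{-m})$, with $m>0$ squarefree. In this section $(A,\lambda)$ is a polarized abelian surface over $\Qbar$ that is isogenous to the square of an elliptic curve with CM by $M$. We determine the Sato-Tate groups of its models over $k$. Quaternionic and hermitian lattices were used to study fields of moduli of such surfaces in \cite{RV,GHR,Nar}.

\subsection{Quaternion algebras}

For a quaternion algebra $B$ over $\Q$, put $\PB=B^\times/\Q^\times=\Aut(B)$, and let $\nu:\PB\to\Q^\times/\Q^{\times2}$ be induced by the reduced norm. The following is standard; compare \cite[\S4.5]{FKRS}.

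\begin{lemma}\label{finite}
The nontrivial finite subgroups of $\PB$ are as follows.
\begin{enumerate}
\item[(i)] Cyclic groups $\langle r\rangle$ of order $n\in\{2,3,4,6\}$, where $\Q[r]\simeq\Q[\sqrt{-u}]$. For $n=2$ we have $\nu(r)=u$. For $n=3,4,6$ we have $u=3,1,3$ and $\nu(r)=1,2,3$, respectively. Such a group exists if and only if $\Q(\sqrt{-u})$ splits $B$.
\item[(ii)] Dihedral groups $\langle r,s\rangle$, with $r$ as in (i), $srs^{-1}=\bar r$, and $s^2=-v\in\Q^\times$. Here $\nu(s)=v$. Such a group exists if and only if $B\simeq(-u,-v)$.
\item[(iii)] $\alt$ and $\sym$, which exist if and only if $B\simeq(-1,-1)$. The group $\alt$ is the image of the units of a Hurwitz order.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r$ has order $n$, then $\trd(r)^2/\nrd(r)=2+\zeta_n+\zeta_n^{-1}$ is rational. Thus $n\in\{1,2,3,4,6\}$, and we may take $r=1+\zeta_n$ when $n>2$. This gives (i) and (ii), and excludes $\mathrm A_5$. Since $\nu$ is trivial on $\alt$, two of its involutions lift to anticommuting square roots of $-1$. These generate $B$, and the normalizer in $\PB$ of the four-group they define is generated by the Hurwitz units and $1+\mathbf i$.
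\end{proof}

Identify the center of $\End^0(A)\simeq\M_2(M)$ with $M$ through its action on $\Lie(A)$. Let $B$ be the set of elements on which the Rosati involution agrees with the canonical involution $b\mapsto\bar b$. It is the fixed ring of a semilinear automorphism of order 2, so $\End^0(A)=B\otimes M$. By positivity of the Rosati involution, $B$ is a definite quaternion algebra over $\Q$.

A model of $(A,\lambda)$ over $k$ gives an action of $G_k$ on $B\otimes M$ that preserves $B$ and is the natural action on $M$. We write $\rho:G_k\to\PB$ for the action on $B$, and
\[
\tilde\rho:G_k\to\PB\times\Gal(M/\Q)\subset\SO(3)\times\langle J\rangle
\]
for the full action, where $J$ generates $\Gal(M/\Q)$. In \cite[\S3.4, \S4.5.2]{FKRS}, the normalizer of $\U(1)$ in $\USp(4)$, taken modulo $\U(1)$, is identified with $\SO(3)\times\langle J\rangle$. It acts on the real endomorphism algebra $\mathbb H\otimes_\R\C$ factor by factor. Since the Galois type determines the Sato-Tate group, the latter is the preimage of $\tilde\rho(G_k)$. We give the same name to a finite subgroup of $\SO(3)\times\langle J\rangle$ and to its preimage.

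\subsection{Lattices and descent}

Fix an embedding $M\subset B$ and write $B=M\oplus M\bj$, with $\bj z=\bar z\bj$ for $z\in M$. We may identify $H_1(A,\Q)$ with $B$, on which $B$ acts from the left and $M$ from the right. Then $H_1(A,\Z)$ is a lattice $\Lambda$, and the Riemann form is
\begin{equation}\label{riemann}
\psi(a,b)=t\,\trd(a\sqrt{-m}\,\bar b),\qquad t\in\Q^\times.
\end{equation}
Conversely, every lattice $\Lambda\subset B$ gives a surface $A_\Lambda$ over $\Qbar$ with a polarization of this shape. Surfaces in the isogeny class of $A$, equipped with an embedding of $B$ in $\End^0$, are thus classified by the classes $[\Lambda]$ of lattices modulo right multiplication by $M^\times$.

The groups $\PB$ and $G_\Q$ act on these classes, and the actions commute. If $\sigma\in G_M$ corresponds to the finite id\`ele $\xi$ of $M$, then
\begin{equation}\label{action}
b[\Lambda]=[b\Lambda],\qquad \sigma[\Lambda]=[\Lambda\xi^{-1}],\qquad c[\Lambda]=[\Lambda\bj].
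\end{equation}
The second formula is the main theorem of complex multiplication \cite[Theorem 5.4]{Shi71}, transported along an isogeny $A\to E^2$. The third holds because right multiplication by $\bj$ is $B$-linear and reverses the complex structure.

Let $\cO=\{z\in M:\Lambda z\subseteq\Lambda\}$, and let $H_\cO$ be its ring class field. By \eqref{action}, the stabilizer of $[\Lambda]$ in $G_M$ is $G_{H_\cO}$. Hence the stabilizer of $[\Lambda]$ in $\PB\times\Gal(H_\cO/\Q)$ injects into $\PB\times\Gal(M/\Q)$. We denote its image by $\cG(\Lambda)$, and the resulting projection by
\[
\pi:\cG(\Lambda)\to\Gal(H_\cO/\Q).
\]
An automorphism of $(A,\lambda)$ normalizes $B$, so it lies in $B^\times M^\times$. Conversely, an automorphism of $A$ in $B^\times M^\times$ scales $\lambda$, and so preserves it. Thus $\ker\pi=\Aut(A,\lambda)/\cO^\times$, and $\cG(\Lambda)$ is finite.

Let $X$ be the conic of pure quaternions of norm zero in $B$. For $\rho:G_k\to\PB=\Aut(X)$, let $X_\rho$ be the twist of $X$ on which $\sigma\in G_k$ acts by $\rho(\sigma)\sigma$. The next proof detects a descent obstruction on the tangent space. This idea is due to Ribet \cite{Rib} and is also used in \cite{FG18}; for curves, compare Mestre's conic \cite{Mes}.

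\begin{proposition}\label{descent}
A continuous homomorphism $\rho:G_k\to\PB$ arises from a model of $(A_\Lambda,\lambda)$ over $k$ if and only if $\rho(\sigma)\sigma[\Lambda]=[\Lambda]$ for all $\sigma\in G_k$ and $X_\rho(k)\ne\emptyset$.
\end{proposition}

\begin{proof}
The first condition says that there are isomorphisms $f_\sigma:{}^\sigma\!A\to A$ with $f_\sigma\,{}^\sigma b\,f_\sigma^{-1}=\rho(\sigma)(b)$ for $b\in B$. These are unique up to $\cO^\times$, and we choose them locally constant in $\sigma$. The polarizations $f_\sigma^*\lambda$ and ${}^\sigma\lambda$ have the same Rosati involution and the same degree, so they are equal. By Weil descent, the model exists if and only if the cocycle $\gamma(\sigma,\tau)=f_\sigma\,{}^\sigma\!f_\tau\,f_{\sigma\tau}^{-1}$ is trivial in $H^2(G_k,\cO^\times)$.

Here $\cO^\times$ is a group of roots of unity with its natural Galois action, so $H^2(G_k,\cO^\times)\to\Br(k)$ is injective by Hilbert's Theorem 90. The $f_\sigma$ define semilinear maps on $\Lie(A)$ that compose according to $\gamma$. Conjugation by these maps on $\End(\Lie(A))=B\otimes\Qbar$ is $\rho(\sigma)\otimes\sigma$. The image of $\gamma$ in $\Br(k)$ is therefore the class of $X_\rho$.
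\end{proof}

\subsection{Quotients of conics}\label{conics}

In this subsection $B$ may be any quaternion algebra over $\Q$. Let $G\subset\PB\times\Z/2\Z$ be finite, with projection $R\subset\PB$. Let $N\subseteq G\cap\PB$ be normal in $G$, and let $\varphi:G_k\to G/N$ be a continuous surjection. Write $Y_\varphi$ for the twist of the genus zero curve $X/N$ by $\varphi$.

\begin{lemma}\label{hilbert}
There is a surjective lift $\tilde\rho:G_k\to G$ of $\varphi$ whose first component $\rho$ satisfies $X_\rho(k)\ne\emptyset$ if and only if $Y_\varphi(k)\neq\emptyset$.
\end{lemma}

\begin{proof}
Any lift gives a morphism $X_\rho\to Y_\varphi$. Conversely, suppose that $Y_\varphi\simeq\PP^1_k$, and let $k'$ be the field cut out by $\varphi$. Letting $G$ act on both $X$ and $k'$ makes $X_{k'}\to Y_\varphi$ an irreducible Galois cover with group $G$. By Hilbert's irreducibility theorem, some unbranched rational point has connected fiber. Choose $P\in X(\Qbar)$ above it. For each $\sigma\in G_k$, there is a unique lift $\tilde\rho(\sigma)$ of $\varphi(\sigma)$ that sends $\sigma P$ to $P$. Then $\tilde\rho$ is a homomorphism, it is surjective because the fiber is connected, and $P\in X_\rho(k)$.
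\end{proof}

Let $G^2=R^2$ be the subgroup generated by squares. If $R$ is cyclic or dihedral, take $n,r,s,u,v$ as in Lemma~\ref{finite}. When $R$ is cyclic, we choose the missing data so that $B=(-u,-v)$. If also $N=G^2$, define $x,y\in k^\times/k^{\times2}$ by writing the image of $\varphi(\sigma)$ in $R/R^2$ as $r^{\chi_x(\sigma)}s^{\chi_y(\sigma)}$, where $\chi_x:G_k\to\Z/2\Z$ is the Kummer character. We take $x=1$ for odd $n$, and $y=1$ for cyclic $R$.

\begin{lemma}\label{symbols}
Suppose that $N\supseteq G^2$. If $N\ne G^2$, or if $R$ is $\alt$ or $\sym$, then $Y_\varphi(k)\ne\emptyset$. Otherwise, $Y_\varphi(k)\neq\emptyset$ if and only if the algebra
\begin{equation}\label{symbol}
(-uy,-vx)\quad(n\ne4),\qquad\qquad (x,-y)\quad(n=4)
\end{equation}
is split over $k$.
\end{lemma}

\begin{proof}
If $N\ne G^2$, lift $\varphi$ to the elementary abelian group $G/G^2$. Then $Y_\varphi$ is the quotient of a twist of $X/G^2$ by the nontrivial group $N/G^2$ of $k$-automorphisms. The quotient of a conic by an involution is $\PP^1_k$, as it is given by projection from a rational point of the plane. So $Y_\varphi$ has a rational point.

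Now let $N=G^2$. If $R$ is $\alt$ or $\sym$, then $N=\alt$. The six fixed points of the involutions of $\alt$ form one orbit, which is stable under $R$ and $G_k$. This orbit is a rational point of $Y_\varphi$.

In the remaining cases, let $t\in\Q[r]$ be pure with $t^2=-u$; for $n=1$, take the standard generators $t,s$ of $(-u,-v)$. If $n\ne4$, then $N$ has odd order, and $\rho=t^{\chi_x}s^{\chi_y}$ gives a map $X_\rho\to Y_\varphi$ of odd degree. A conic with a divisor of odd degree has a rational point, so one of these curves has a point if and only if the other does. The algebra of $X_\rho$ is generated by $t\sqrt y$ and $s\sqrt x$, and so equals $(-uy,-vx)$.

If $n=4$, write pure quaternions as $a_0t+(a_1+a_2t)s$. The quotient by $N=\langle r^2\rangle$ is the map to $(a_1:a_2)\in\PP^1$. On $a_1+a_2t$, the element $r$ acts as multiplication by $t$, and $s$ acts as conjugation. These linear maps anticommute and have squares $-1$ and $1$. The preceding computation, applied to $(-1,1)=\M_2(\Q)$, gives $(-y,x)$.
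\end{proof}

\subsection{The models of a polarized surface}

\begin{theorem}\label{models}
The Sato-Tate groups of the models of $(A_\Lambda,\lambda)$ over $k$ are given by the subgroups $G\subseteq\cG(\Lambda)$ such that $\pi(G)$ is the image of $G_k$ in $\Gal(H_\cO/\Q)$ and $Y_\varphi(k)\ne\emptyset$. Here $N=G\cap\ker\pi$, and $\varphi:G_k\to\pi(G)=G/N$ is restriction to $H_\cO$.
\end{theorem}

\begin{proof}
The first condition of Proposition~\ref{descent} says that $\tilde\rho$ takes values in $\cG(\Lambda)$ and that $\pi\circ\tilde\rho$ is restriction to $H_\cO$. Now apply Lemma~\ref{hilbert}.
\end{proof}

\begin{remark}\label{curvesF}
A principally polarized abelian surface over $k$ is the Jacobian of a curve over $k$ if and only if it is geometrically indecomposable as a polarized variety (Weil; see also \cite{Ser}). The groups with $G^0=\U(1)$ in $\Spp(k)$ are therefore obtained by applying Theorem~\ref{models} to the unimodular $(\Lambda,\psi)$, and those in $\Scur(k)$ by applying it to the indecomposable ones.

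Only finitely many of these contribute. Indeed, $\#G\le48$ forces $[H_\cO:\Q]\le48[k:\Q]$, which leaves finitely many orders $\cO$. Each order has finitely many lattices of rank 2 up to isomorphism. Each of the resulting surfaces has finitely many principal polarizations up to isomorphism \cite{NN}.
\end{remark}

\section{The case $G^0=\U(1)$}

We now let $B$ and $\Lambda$ vary, and eliminate them from Theorem~\ref{models}.

\subsection{Classification: overview}\label{overview}

Let $H$ be the Hilbert class field of $M=\Q(\sqrt{-m})$, and let $\Gamma\simeq\Gal(kH/k)$ be the image of $G_k$ in $\Gal(H/\Q)=\Cl(M)\rtimes\langle c\rangle$. Let $\Delta$ be the set of positive squarefree divisors of the discriminant of $M$, viewed as a subgroup of $\Q^\times/\Q^{\times2}$. For $d\in\Delta$, let $[d]\in\Cl(M)$ be the class of the ideal whose square is $(d)$. The letter $\tau$ denotes an element $[\fa]c$ of $\Gal(H/\Q)$ outside $\Cl(M)$. It determines the quaternion algebras
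\[
\beta_t=(-m,\ t\,\Nm\fa)\qquad(t\in\Q^\times)
\]
over $\Q$, which do not depend on the choice of $\fa$ in its class.

We say that $M$ \emph{satisfies} a row of Table~\ref{tab1} or~\ref{tab2} if the parameters $u,v\in\Delta$ and $\tau$ in that row can be chosen so that:
\begin{enumerate}
\item[(i)] the listed generators are defined and generate $\Gamma$, which is then an elementary abelian 2-group;
\item[(ii)] the listed condition over $\Q$ holds;
\item[(iii)] if the listed generators form a basis of $\Gamma$, then the listed symbol is split over $k$.
\end{enumerate}
In (iii), $k(\sqrt x)\subseteq kH$ is the quadratic extension of $k$ that is moved by the generator written $[u]$, $[2]$, or $[3]$ and fixed by the other generators. Likewise, $k(\sqrt y)$ is moved by $[v]$ and fixed by the others.

\begin{theorem}\label{U1}
Let $G$ be one of the $32$ groups with identity component $\U(1)$. There is an abelian surface over $k$ with Sato-Tate group $G$ and geometric endomorphism algebra $\M_2(M)$ if and only if $M$ satisfies the row of $G$.
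\end{theorem}

Condition (i) implies $\#\Cl(M)\le4[k:\Q]$, so only finitely many $M$ can satisfy a row. The proof of the theorem occupies the rest of this section.

\subsection{Invariant lattices}

\begin{lemma}\label{lattice}
Let $B$ be definite and split by $M$. Let $G\subset\PB\times\Gal(M/\Q)$ be finite, put $G^+=G\cap\PB$, and let $\pi:G\to\Gal(H/\Q)$ be a homomorphism compatible with the maps to $\Gal(M/\Q)$. There is an $\cO_M$-lattice $\Lambda$ with $g\pi(g)[\Lambda]=[\Lambda]$ for all $g\in G$ if and only if:
\begin{enumerate}
\item[(a)] for all $g\in G^+$, we have $\nu(g)\in\Delta$ and $\pi(g)=[\nu(g)]$;
\item[(b)] if $G\ne G^+$, then $B\simeq\beta_{-\nu(g_1)}$ for some $g_1\in G\setminus G^+$, where $\tau=\pi(g_1)$.
\end{enumerate}
In this case (b) holds for every $g_1\in G\setminus G^+$.
\end{lemma}

Here and below, $g$ acts on lattices, and $\nu(g)$ is computed, through the first component of $g$.

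\begin{proof}
Suppose that $\Lambda$ exists. If $g\in G^+$ is represented by $b\in B^\times$, then $b\Lambda=\Lambda\fa$ for an ideal $\fa$ in the class $\pi(g)$. Taking determinants over $M$ gives $\fa^2=(\nrd b)$, which is (a). If $g_1\notin G^+$ is represented by $b_1$, then $b_1\Lambda\bj=\Lambda\fa$ with $\pi(g_1)=[\fa]c$. Comparing covolumes gives
\begin{equation}\label{norm}
\Nm\fa=\nrd(b_1)\nrd(\bj).
\end{equation}
Since $B=(-m,-\nrd\bj)$, this implies (b).

Conversely, assume (a) and (b). For $g\in G^+$ represented by $b$, let $\fa_b=\bar\fa_b$ be the ideal with square $(\nrd b)$, and put $g*\Lambda=b\Lambda\fa_b^{-1}$. This is independent of $b$, and defines an action of $G^+$ on $\cO_M$-lattices.

If $G\ne G^+$, then by (b) we can rescale $\fa$ so that \eqref{norm} holds. Put $g_1*\Lambda=b_1\Lambda\bj\fa^{-1}$. Then
\[
g_1*(g_1*\Lambda)=b_1^2\Lambda\bj^2(\Nm\fa)^{-1}=b_1^2\Lambda\nrd(b_1)^{-1}=g_1^2*\Lambda,
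\]
and $g_1*(g*\Lambda)=(g_1gg_1^{-1})*(g_1*\Lambda)$ for $g\in G^+$. So the action extends to $G$. It respects sums of lattices and satisfies $[g*\Lambda]=g\pi(g)[\Lambda]$. The sum of the lattices in any orbit has the required property.
\end{proof}

If $\Lambda$ satisfies the conditions of Proposition~\ref{descent}, then so does $\Lambda\cO_M$, by \eqref{action}. Hence, by Theorem~\ref{models}, the surface in Theorem~\ref{U1} exists if and only if we can find $B$, a copy of $G$ in $\PB\times\langle J\rangle$, and a surjection $\pi:G\to\Gamma$ as in Lemma~\ref{lattice}, such that $Y_\varphi(k)\ne\emptyset$.

By (a), $\pi$ factors through $G/G^2$. Take $r,s$ as in Lemma~\ref{finite}, with $r$ of order 4 in the octahedral cases. The definitions in \cite[\S3.4]{FKRS} give the following bases of $G/G^2$, where $r$ is omitted if its order is odd:
\[
\begin{array}{c|c|c|c|c|c}
C_n,\ O&D_n&T&C_{n,1},\ O_1&D_{4,1},\ D_{6,1}&D_{2,1},\ D_{n,2}\\\hline
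r&r,\ s&\emptyset&rJ&s,\ rJ&r,\ sJ
\end{array}
\]
For $J(R)$, we append $J$ to the basis for $R$.

Condition (a) requires that each basis element $g\in G^+$ have $\nu(g)\in\Delta$ and map to $[\nu(g)]$. The remaining basis element $g_1$, if there is one, maps to some $\tau$. These images commute and have order at most 2, so any such assignment defines a homomorphism satisfying (a). They are the generators listed in the tables, and (i) says that $\pi(G)=\Gamma$.

By Lemma~\ref{symbols}, the conic imposes a condition only if $\ker\pi=G^2$, that is, only if the generators form a basis of $\Gamma$. In that case the quadratic extension moved by $\tau$ alone is $k(\sqrt{-m})$. It remains to decide when $B$ exists, and to evaluate \eqref{symbol}. We note that for cyclic $R$ with $n\ne4$, the symbol is $B\cdot(-u,x)$.

\subsection{The case $M\subseteq k$}

Here $G=R$, and $B$ is split over $k$. If $R$ is cyclic, then a suitable $B$ always exists: take the algebra ramified at $\infty$ and at one prime that is inert in both $M$ and $\Q(\sqrt{-u})$. Otherwise $B$ is prescribed by Lemma~\ref{finite}, and we need only that $M$ split it. This is automatic for $O$, where $2\in\Delta$. Together with \eqref{symbol}, this gives Table~\ref{tab1}.

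\subsection{The case $M\not\subseteq k$}\label{twisted}

Now $B=\beta_{-\nu(g_1)}$, which is definite and split by $M$. We need $\PB$ to contain $R$.

\medskip\noindent\textbf{The case $g_1=J$.} We have $B=\beta_{-1}$. Lemma~\ref{finite} and \eqref{symbol} give the first eleven rows of Table~\ref{tab2} directly.

\medskip\noindent\textbf{The case $g_1=rJ$.} We have $B=\beta_{-\nu(r)}$ and $x=-m$. This gives the rows of $C_{4,1}$, $D_{4,1}$, $D_{6,1}$, and $O_1$. For $C_{2,1}$ and $C_{6,1}$ we have $\nu(r)=u$, so $B=\beta_1\cdot(-m,-u)$. Thus $\Q(\sqrt{-u})$ splits $B$ if and only if it splits $\beta_1$, and the symbol is $\beta_1$. For $C_{2,1}$ the positive number $u$ is unrestricted, and $u=m$ always works.

\medskip\noindent\textbf{The case $g_1=sJ$.} The positive number $v$ is unrestricted, and we need $\beta_{-v}\simeq(-u,-v)$, or equivalently $\beta_1\simeq(um,-v)$. Such a $v$ exists if and only if $\Q(\sqrt{um})$ splits $\beta_1$. Its sign can be adjusted because a real quadratic field has elements of negative norm. Since $y=-m$, the symbol is $\beta_1\cdot(um,x)$ for $n\ne4$ and $(m,x)$ for $n=4$. This gives the last four rows and finishes the proof of Theorem~\ref{U1}.\qed

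\section{The remaining identity components}

\subsection{Classification: overview}\label{overview2}

Call an imaginary quadratic field \emph{elliptic} over $k$ if its Hilbert class polynomial has a root in $k$. Every CM elliptic curve over $k$ is $k$-isogenous to one with maximal order, so these are exactly the CM fields of elliptic curves over $k$.

Let $(A,\lambda)$ be a simple polarized abelian surface over $\Qbar$ with CM by a quartic field $L$, with CM type $\Phi$ and reflex field $L^*$. The only quadratic subfield of $L$ is a real field $L_0=\Q(\sqrt{d_0})$, and $\Aut(L)$ is cyclic of order 2 or 4. Suppose that $k$ contains the field of moduli of $(A,\lambda)$. Then $G_k$ acts on $L$ through the isomorphisms ${}^\sigma(A,\lambda)\simeq(A,\lambda)$. An element acts trivially exactly when it fixes $\Phi$, so this action cuts out $K=kL^*$.

Let $\chi$ be a faithful character of the cyclic group $\Gal(K/k)$, viewed as an id\`ele class character. Let $f_\fp$ be the absolute residue degree of a prime $\fp$ of $k$. We call $(A,\lambda)$ \emph{admissible of degree} $[K:k]$ if $L\simeq\Q(\zeta_5)$, or if for all finite primes $\fp$,
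\begin{equation}\label{local}
\chi_\fp(-1)=\begin{cases}1&\text{if }[K:k]\le2,\\ (-1)^{f_\fp\ord_\fp(d_0)}&\text{if }[K:k]=4.\end{cases}
\end{equation}

\begin{theorem}\label{rest}
The $13$ groups of Theorem~\ref{main}(a) belong to $\Scur(k)$. A group in Table~\ref{tab3} belongs to $\cS(k)$ if and only if there exist elliptic fields or an admissible surface as listed in its row. It suffices to consider admissible surfaces with endomorphism ring $\cO_L$.

The same table describes $\Scur(k)$, with two changes. Admissible surfaces must be principally polarized, with any endomorphism ring. Pairs $M_1,M_2$ must be the CM fields of elliptic curves $E_1,E_2$ over $k$ with a $G_k$-equivariant anti-isometry $E_1[p]\simeq E_2[p]$ for some prime $p$.
\end{theorem}

We prove this in \S\ref{generic}--\S\ref{quartic}.

\subsection{The cases $\USp(4)$ and $\SU(2)\times\SU(2)$}\label{generic}

The two connected groups arise from curves over $\Q$ \cite[Table 11]{FKRS}, and hence from curves over $k$. For the normalizer of $\SU(2)\times\SU(2)$, choose a quadratic extension $k'/k$ and an odd prime $\fp$ of $k'$ that is split over $k$. Choose $a\in k'$, with conjugate $b$, such that $\ord_\fp a<0\le\ord_\fp b$. The curve $y^2=x^6+ax^4+bx^2+1$ descends to $k$ by means of $(x,y)\mapsto(1/x,y/x^3)$. Its two elliptic quotients have the conjugate $j$-invariants
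\[
256(a^2-3b)^3/\delta,\qquad 256(b^2-3a)^3/\delta,
\]
where $\delta=a^2b^2-4a^3-4b^3+18ab-27$. Only the second is integral at $\fp$. Hence the quotients have no CM, are not isogenous, and are exchanged by $G_k$, as required.

\subsection{The case $\SU(2)$}\label{families}

We use the two families of curves whose twists were studied by Cardona and Quer \cite{CQ}. Let $n=4$ or $6$, and accordingly $u=1$ or $3$. In $B=\End_\Q(\Q(\zeta_n))\simeq\M_2(\Q)$, let $r=1+\zeta_n$ and let $s$ be complex conjugation. Define a character $\varepsilon$ of the dihedral group $\langle r,s\rangle\subset\PB$ by $\varepsilon(r)=-1$ and $\varepsilon(s)=1$.

On $X\simeq\PP^1_\Q$ there is a coordinate $z$ over $\Q(\zeta_n)$, with Galois conjugate $1/z$, such that $r(z)=\zeta_nz$ and $s(z)=1/z$. For $a\ne\pm2$, let $\mathcal C_a$ be the double cover
\[
y^2=z(z^4+az^2+1)\quad(n=4),\qquad y^2=z^6+az^3+1\quad(n=6).
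\]
Its quotient $E_a$ by $(z,y)\mapsto(1/z,y/z^3)$ is $Y^2=(w+2)(w^2+a-2)$ or $Y^2=(w+2)(w^3-3w+a)$, where $w=z+1/z$. Thus
\begin{equation}\label{j}
j(E_a)=\frac{64(10-3a)^3}{(2+a)^2(2-a)}\quad(n=4),\qquad j(E_a)=\frac{6912(5+2a)^3}{(2+a)(2-a)^3}\quad(n=6).
\end{equation}

\begin{proposition}\label{family}
Let $S\subseteq\langle r,s\rangle$ and $a^2\in k$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $a\in k$ and $\varepsilon(S)=1$;
\item[(ii)] $a\notin k$, $\varepsilon(S)\ne1$, and $s\in S$;
\item[(iii)] $a\notin k$, $S=\langle r\rangle$, and $(-u,a^2)$ is split over $k$.
\end{enumerate}
Then $B\subseteq\End^0(\Jac\mathcal C_a)$, and $\mathcal C_a$ has a model over $k$ for which $G_k$ acts on $B$ with image $S$.
\end{proposition}

\begin{proof}
Take $N=S\cap\ker\varepsilon$, and let $\varphi$ cut out $k(a)$. In case (i), $Y_\varphi=X/S$ has a rational point. In the other cases it has one by Lemma~\ref{symbols}. Lemma~\ref{hilbert} gives a surjection $\rho:G_k\to S$ with $X_\rho\simeq\PP^1_k$ and $\sigma(a)=\varepsilon(\rho(\sigma))a$. The branch locus $W_a$ satisfies $\sigma W_a=W_{\sigma(a)}$ and $gW_a=W_{\varepsilon(g)a}$. It is therefore a rational divisor on $X_\rho$, and defines a model of $\mathcal C_a$.

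The canonical map identifies $X$ with the projective line of $\Lie(\Jac\mathcal C_a)$. The endomorphism algebra of this vector space is thus $B\otimes\Qbar$, with $\sigma$ acting as $\rho(\sigma)\otimes\sigma$. The maps $r^2$ and $s$ lift to automorphisms of $\mathcal C_a$. Their eigenvalues are $\pm i$ (for $n=4$) or $\zeta_3^{\pm1}$ (for $n=6$), and $\pm1$, respectively. These automorphisms act as scalar multiples of $r^2,s\in B$, and the eigenvalues show that the scalars are rational. Hence they generate $B$.
\end{proof}

If $E_a$ has no CM, the Galois type of this model is $\M_2(\R)$ with $S$ acting by conjugation. By \cite[\S4.5.1]{FKRS}, the subgroups $1$, $\langle s\rangle$, $\langle r^2\rangle$, $\langle r^2,s\rangle$, $\langle r\rangle$, $\langle r,s\rangle$ for $n=4,6$ give all ten groups with $G^0=\SU(2)$.

For each of these subgroups, infinitely many $a$ satisfy the hypothesis. In cases (ii) and (iii), choose $b\in k$ such that $b^2+u$ is not a square, and take $a\in k^\times\sqrt{b^2+u}$. There are only finitely many CM $j$-invariants of bounded degree, so by \eqref{j} we can arrange that $E_a$ has no CM.

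\subsection{Products of nonisogenous elliptic curves}

Suppose that $A/k$ has $\End^0(A)=M_1\times M_2$, where $M_1$ is imaginary quadratic and $M_2$ is $\Q$ or a different imaginary quadratic field. By \cite[Proposition 4.5]{FKRS}, $A$ is $k$-isogenous to a product of elliptic curves over $k$. By \cite[\S4.4]{FKRS}, its Sato-Tate group depends on $M_1,M_2$ as shown in the middle column of Table~\ref{tab3}. Conversely, any such product may be used.

We turn to curves. If $y^2=f(x)$ is a CM elliptic curve over $k$, then $y^2=f(x^2+t)$ covers both it and $y^2=xf(x+t)$. The latter has nonconstant $j$-invariant, so it has no CM for almost all $t\in k$. This settles the case $M_2=\Q$.

If both fields are quadratic, we use the gluing construction of Frey and Kani \cite[\S1]{FK}. A Jacobian of this type is the quotient of $E_1\times E_2$ by the graph of an equivariant anti-isometry on $n$-torsion, for some $n\ge2$. This restricts to an anti-isometry on $p$-torsion for any prime $p\mid n$. Conversely, the quotient by such a graph is principally polarized over $k$. It is indecomposable, because its only two elliptic subgroups meet nontrivially.

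\subsection{Complex multiplication by a quartic field}\label{quartic}

A geometrically simple CM surface over $k$ has Sato-Tate group $F$, $F_{ab}$, or $F_{ac}$ according as $[K:k]$ is 1, 2, or 4 \cite[\S4.3]{FKRS}. It is $k$-isogenous to a surface with endomorphism ring $\cO_L$. If $L\simeq\Q(\zeta_5)$, then the curve $y^2=x^5+1$ over $k$ realizes the group attached to $[K:k]$. The following result therefore completes the proof of Theorem~\ref{rest}. The case $K=k$ goes back to Shimura and Milne \cite{Shi98,Mil}; for $k=\Q$, compare \cite{Mur}.

\begin{proposition}
Suppose that $L\not\simeq\Q(\zeta_5)$ and that $k$ contains the field of moduli of $(A,\lambda)$. Then $(A,\lambda)$ has a model over $k$ if and only if \eqref{local} holds for all $\fp$.
\end{proposition}

\begin{proof}
The only roots of unity in $L$ are $\pm1$. The pairs $(\sigma,f)$, with $\sigma\in G_k$ and $f:{}^\sigma(A,\lambda)\simeq(A,\lambda)$, thus form a central extension of $G_k$ by $\{\pm1\}$. A model exists if and only if the class of this extension in $H^2(G_k,\pm1)=\Br(k)[2]$ vanishes. We compute its local invariants, written as signs.

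At a real place, a lift of complex conjugation acts on $H_1(A,\Q)\simeq L$, where homology is taken for an embedding above that place. Since $K$ is totally complex, the action has the form $z\mapsto a\bar z$. Its square is $a\bar a\ne-1$, so the invariant is trivial.

Let $\fp$ be finite, of norm $q$, and let $\bar A$ be the good reduction of $A$ at a place of $\Qbar$ above $\fp$. We argue as in \cite{ST}. A pair $(\sigma,f)$ with $\sigma$ of degree $d$ in the Weil group acts on the Tate module as the composite of the $q^d$-Frobenius and the reduction of $f$. This defines a homomorphism from the preimage of the Weil group to $\End^0(\bar A)^\times$. The image $w$ of $(\sigma,f)$ normalizes $L$, and satisfies $w^\dagger w=q^d$ for the Rosati involution. Note also that $L$ is its own commutant in $\End^0(\bar A)$.

Let $\Theta$ be the image of the preimage of inertia, and let $e$ be the ramification index of $\fp$ in $K$. The group $\Theta$ consists of automorphisms of a polarized variety, so it is finite. Hence $\Theta\cap L=\{\pm1\}$, and $\Theta/\{\pm1\}$ is cyclic of order $e$. An element of $\Theta$ inducing complex conjugation on $L$ has square $-1$. Otherwise it would generate with $L$ a copy of $\M_2(L_0)$, and an elliptic curve would have real multiplication. So $\Theta=\langle\theta\rangle$ is cyclic of order $2e$.

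Let $w$ be the image of a lift of Frobenius, and write $w\theta w^{-1}=\delta\theta$ with $\delta=\pm1$. We claim that $\delta=-1$ if and only if $e=4$ and $f_\fp$ is odd. This is clear for $e=1$, and there are two other cases.
\begin{itemize}
\item Suppose that $e>1$ and that $\fp$ has residue degree 1 in $K$. We may take $w\in L$. Then $\theta$ fixes $w^2$, so $\bar w=\pm w$ and $w^2=\pm q$. As $L$ has no imaginary quadratic subfield, $w=\pm\sqrt q\in L_0$. Thus $\theta$ moves $w$ exactly when $e=4$ and $q$ is not a square.
\item Suppose that $e=2$ and that the residue degree is 2. Then $a=w^2\theta^{-1}$ lies in $L$ and commutes with $\theta$, so $a^2=a\bar a=q^2$. Hence $\theta=\pm w^2/q$ commutes with $w$.
\end{itemize}

The local extension is pulled back from $\Theta\rtimes\widehat\Z\to\Z/e\Z\times\widehat\Z$, where the generator of $\widehat\Z$ acts by $\theta\mapsto\delta\theta$. Let $\eta:G_{k_\fp}\to\Z/e\Z$ be the first coordinate of the map along which we pull back. The local class is the obstruction to lifting $\eta$ to $\Z/2e\Z$, multiplied, when $\delta=-1$, by the cup product of $\eta\bmod2$ with the unramified quadratic character.

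A character of $k_\fp^\times$ is a square if and only if it kills $-1$. Since $\eta$ and $\chi_\fp$ have the same kernel on units, the first factor is $\chi_\fp(-1)$. When $e=4$, the character $\eta\bmod 2$ is an unramified twist of that of $k_\fp(\sqrt{d_0})$, so the second factor is $(-1)^{\ord_\fp(d_0)}$. Finally, if $[K:k]=4$ and $e<4$, then $\ord_\fp(d_0)$ is even. The invariant at $\fp$ is therefore the ratio of the two sides of \eqref{local}.
\end{proof}

Suppose that $\End(A)=\cO_L$. By \cite[\S15.3]{Shi98}, the compositum $H_\Phi$ of $L^*$ and the field of moduli is an unramified abelian extension of $L^*$. Its Galois group $C_\Phi$ is the group of ideals of $L^*$, modulo those whose reflex norm is generated by an element $z$ with $z\bar z\in\Q$. For an admissible surface we have $\#C_\Phi\le[k:\Q]$. The next lemma, which follows the method of K{\i}l{\i}\c cer and Streng, thus completes the proof of Theorem~\ref{main}.

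\begin{lemma}\label{siegel}
There are only finitely many $M$ for which $\#\Cl(M)^2$ lies below a given bound, and only finitely many $L^*$ for which $\#C_\Phi^2$ does.
\end{lemma}

\begin{proof}
Let $D$ be the absolute discriminant of $M$ or $L^*$. The 2-torsion of the class group has order $O_\epsilon(D^\epsilon)$, because the Galois closure of the field has 2-power degree \cite{KW}. So $\#\Cl(M)$, respectively $\#C_\Phi$, is $O_\epsilon(D^\epsilon)$. For $M$, Siegel's theorem now bounds $D$.

For $L^*\neq\Q(\zeta_5)$, the relative class number is at most $2^{t-1}\#C_\Phi$, where $t$ is the number of primes of the real subfield $L_0^*$ that ramify in $L^*$ \cite[\S3.1]{KS}. It is therefore $O_\epsilon(D^\epsilon)$. By the Brauer-Siegel theorem it is also $\gg_\epsilon D^{1/4-\epsilon}$, since $L_0^*$ has discriminant at most $D^{1/2}$.
\end{proof}

\section{Extremal fields}

In this section we prove Theorems~\ref{fifty} and~\ref{twentysix}, and then give some examples.

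\subsection{Two curves with many automorphisms}

\begin{proposition}\label{two}
The following groups belong to $\Scur(k)$.
\begin{enumerate}
\item[(a)] If $\sqrt{-2}\in k$: the nine groups $C_1$, $C_2$, $C_3$, $C_4$, $D_2$, $D_3$, $D_4$, $T$, $O$.
\item[(b)] If $\sqrt{-2}\notin k$: the thirteen groups $J(C_2)$, $J(C_4)$, $J(D_2)$, $J(D_3)$, $J(D_4)$, $J(T)$, $J(O)$, $C_{2,1}$, $D_{2,1}$, $D_{4,1}$, $D_{3,2}$, $D_{4,2}$, $O_1$. If moreover $k$ splits $(-1,-1)$, then also $J(C_1)$, $J(C_3)$, $C_{4,1}$.
\item[(c)] If $\sqrt{-3}\in k$: the groups $C_6$, $D_6$.
\item[(d)] If $\sqrt{-3}\notin k$: the groups $J(C_6)$, $J(D_6)$, $C_{6,1}$, $D_{6,1}$, $D_{6,2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Theorem~\ref{models} to the Jacobians of $y^2=x^5-x$ and $y^2=x^6+1$. These have $m=2$ and $m=3$, and reduced automorphism groups $R_0=\sym$ and $R_0=\mathrm D_6$ (of order 12). The automorphism $\alpha=(ix,\zeta_8y)$, respectively $(\zeta_6x,y)$, satisfies $\alpha-\alpha^{-1}=\sqrt{-m}$ on differentials. Hence $\cO\supseteq\Z[\sqrt{-m}]$ and $H_\cO=M$.

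We have $\ker\pi=R_0$, which is a maximal finite subgroup of $\PB$. Also $\pi$ is surjective, because the curves are defined over $\Q$. Thus $\cG(\Lambda)=R_0\times\langle J\rangle$, and all the listed groups are subgroups of it with the required image under $\pi$.

If $M\subseteq k$, then $\varphi$ is trivial and $X(k)\ne\emptyset$. Otherwise, the conic was computed in \S\ref{twisted}, where we now take $\Nm\fa=1$. It imposes a condition only when $\tau$ is the sole generator. The symbol is then $(-1,-2)=(-1,-1)$ for $J(C_1)$, $J(C_3)$, $C_{4,1}$, and is trivial or absent for the other groups.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{tetra}
Let $(A,\lambda)$ be a polarized abelian surface over $k$, with $\deg\lambda=d^2$, whose Sato-Tate group is $T$, $O$, $J(T)$, $J(O)$, or $O_1$.
\begin{enumerate}
\item[(a)] If $d=1$, then $M=\Q(\sqrt{-2})$.
\item[(b)] If the group is $O$ or $J(O)$, then $M=\Q(\sqrt{-2d})$. In particular, these two groups never both occur for the same $k$ and $d$.
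\end{enumerate}
\end{proposition}

\begin{proof}
In each case $\cG(\Lambda)\cap\PB$ contains $\alt=\fh^\times/\{\pm1\}$, for a Hurwitz order $\fh$. By \eqref{action}, for $b\in\fh^\times$ we have $b\Lambda=\Lambda\xi_b$ for a finite id\`ele $\xi_b$ of $M$, which is unique modulo $\widehat\cO^\times$. The map $b\mapsto\xi_b$ is a homomorphism to an abelian group. So it kills the quaternion group $Q_8\subset\fh^\times$, and its image has order dividing 3.

If $p$ is odd, then $Q_8$ spans $\fh_p$, so $\Lambda_p$ is an $\fh_p$-module. The same holds for $p=2$ if 2 ramifies in $M$, since $M_2^\times/\cO_2^\times$ then has no element of order 3. For these primes $p$, we have $\Lambda_p=\fh_pb_0$ for some $b_0\in B_p^\times$, because $\fh_p$ is maximal. By \eqref{riemann},
\[
\psi(ab_0,bb_0)=\trd(aw\bar b),\qquad w=t\,b_0\sqrt{-m}\,\bar b_0,\qquad\nrd(w)\in m\,\Q_p^{\times2}.
\]
The form $\trd(a\bar b)$ has determinant 4 on $\fh$. Hence $\psi$ has determinant $4\nrd(w)^2$ on $\Lambda_p$, and
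\[
\ord_p(d)\equiv\ord_p(2m)\pmod 2.
\]
If $d=1$, the odd primes show that $m\in\{1,2\}$. Then 2 ramifies, and the prime 2 gives $m=2$. In (b), the prime 2 ramifies by Theorem~\ref{U1}, so $2dm$ is a square. Finally, $O$ requires $M\subseteq k$, while $J(O)$ requires $M\not\subseteq k$.
\end{proof}

It follows that $\Spp(k)$ omits $T$ and $O$ if $\sqrt{-2}\notin k$, and omits $J(T)$, $J(O)$, and $O_1$ if $\sqrt{-2}\in k$. Hence $\#\Spp(k)\le50$.

\subsection{A field with 50 groups}

Let $E_7$ and $E_{11}$ be elliptic curves over $\Q$ with $j$-invariants $-3375$ and $-32768$. They have CM by $\Q(\sqrt{-7})$ and $\Q(\sqrt{-11})$. Their 2-division fields are $\Q(\sqrt{-7})$ and an $\mathrm S_3$-extension of $\Q$ containing $\sqrt{-11}$. Put
\[
k=\Q(\sqrt3,\ \sqrt{-5},\ E_7[2],\ E_{11}[2]).
\]
This field has degree 48. The rational square classes that become trivial in $k$ are generated by $3,-5,-7,-11$. In particular, none of $-1,\pm2,-3,5$ is a square in $k$. We show that $\Scur(k)$ contains every group other than $T$ and $O$.

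Theorem~\ref{rest} gives the 13 groups of Theorem~\ref{main}(a). It also gives $\U(1)\times\SU(2)$ and its normalizer, from $\Q(\sqrt{-7})$ and $\Q(i)$. Since $\Q(\sqrt{-5})$ splits $(-1,-1)$, Proposition~\ref{two} gives all 21 groups of Table~\ref{tab2}.

For nine more groups, we apply Proposition~\ref{family} to the following values of $a$. The $j$-invariants computed from \eqref{j} are the singular moduli of discriminants $-11$, $-20$, and $-15$.
\[
\begin{array}{c|c|c|l|l}
n&a&j(E_a)&S&\text{groups}\\\hline
6&\sqrt{-11}/2&-32768&1,\langle s\rangle,\langle r^2\rangle,\langle r^2,s\rangle&C_1,C_2,C_3,D_3\\
4&-\sqrt5&632000+282880\sqrt5&\langle r\rangle,\langle r,s\rangle&C_4,D_4\\
6&2\sqrt5&-(191025+85995\sqrt5)/2&\langle r^3,s\rangle,\langle r\rangle,\langle r,s\rangle&D_2,C_6,D_6
\end{array}
\]
The hypotheses hold because $(-1,5)$ is split and $(-3,5)$ is split by $\Q(\sqrt{-15})\subset k$. In each case $M\subseteq k$, so $G_k$ acts on $\End^0=B\otimes M$ through $S$ and fixes the center. This identifies the Sato-Tate group as shown.

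Five groups remain. Each of the pairs
\[
(E_7,\ E_{11}),\qquad(E_7,\ y^2=x^3-x),\qquad(y^2=x^3+3x,\ y^2=x^3+1)
\]
has isomorphic 2-torsion over $k$, and any isomorphism of 2-torsion is an anti-isometry. These pairs give $F$, $F_a$, and $F_{ab}$, the last because $k(i)=k(\sqrt{-3})$. The curves $y^2=x^6+3x^4+x^2-1$ and $y^2=x^5+1$ have groups $F_{a,b}$ and $F_{ac}$ over $\Q$, with endomorphism fields $\Q(\zeta_8)$ and $\Q(\zeta_5)$ \cite[Table 11]{FKRS}. Both fields meet $k$ only in $\Q$, so the groups are the same over $k$.

We have found $13+2+21+9+5=50$ groups, which proves Theorem~\ref{fifty}.\qed

\subsection{Large Galois fields}\label{large}

Over any $k$, curves realize the 13 groups of Theorem~\ref{main}(a). By base change from $\Q$, they also realize a group with $G^0=\U(1)\times\SU(2)$ and one with $G^0=\U(1)\times\U(1)$. Proposition~\ref{two} supplies at least $9+2$ groups with $G^0=\U(1)$. Hence $\#\Scur(k)\ge26$.

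Let $k_1$ be the Galois closure of the compositum of all $M$ with $\#\Cl(M)^2\le4$ and all $L^*$ with $C_\Phi^2=1$. By Lemma~\ref{siegel}, it is a CM field of finite degree. Let $k$ be Galois over $\Q$, and let $A/k$ be an abelian surface. We claim that the reflex field of any geometrically simple CM factor of $A_\Qbar$ lies in $k$ or in $k_1$.

Suppose first that the factor is an elliptic curve with CM by $M\not\subseteq k$. By Theorems~\ref{U1} and~\ref{rest}, $\Gamma\cap\Cl(M)$ has order at most 4. The group $\Gamma$ is normal in $\Gal(H/\Q)$, and contains an element acting on $\Cl(M)$ by inversion. Taking commutators gives $\Cl(M)^2\subseteq\Gamma$, so $M\subseteq k_1$.

Suppose next that $A_\Qbar$ is simple and that $L^*\not\subseteq k$. We may assume that its endomorphism ring is $\cO_L$, so that $H_\Phi\subseteq kL^*$. Some element of $G_k$ acts on $L$ as complex conjugation. It sends $\Phi$ to $\bar\Phi$, and so also acts on $L^*$ as complex conjugation. The definition of $C_\Phi$ shows that $H_\Phi/L_0^*$ is Galois and that conjugation inverts $C_\Phi$, since $\fa\bar\fa$ has reflex norm $(\Nm\fa)$. The image of $G_{kL_0^*}$ in $\Gal(H_\Phi/L_0^*)$ is normal of order 2, hence central, and its generator inverts $C_\Phi$. Thus $C_\Phi^2=1$ and $L^*\subseteq k_1$, proving the claim.

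If moreover $k\supseteq k_1$, then all these reflex fields lie in $k$. The tables leave only the 26 groups of Theorem~\ref{twentysix}, and the lower bound shows that curves realize all of them.\qed

\subsection{Examples}

\noindent\textbf{Reading a row.} Take $k=\Q$ and $M=\Q(\sqrt{-21})$, so that $H=M(\sqrt{-3},\sqrt{-7})$. In the row of $J(D_2)$, put $u=2$, $v=3$, and $\tau=[6]c$. The generators form a basis of $\Gamma$, with $x=-3$ and $y=-7$. We have $\beta_{-1}=(-21,-6)\simeq(-2,-3)$, and the symbol $(14,9)$ is split. So $\M_2(M)$ occurs over $\Q$, in agreement with \cite{FG20}.

\medskip\noindent\textbf{Fields with a real place.} For such $k$, Theorem~\ref{rest} and Proposition~\ref{two} give all of the 35 groups allowed by \cite{FKRS}, except possibly $F_{ab}$, $F_{a,b}$, and $F_{ac}$. The pair $\Q(i),\Q(\sqrt{-2})$ gives one of the first two. Hence $\#\cS(k)\in\{33,34,35\}$. By \S\ref{large} and Table~\ref{tab3}, these values are attained by $k_1\cap\R$, by $\Q$, and by $\Q(\sqrt2)$, respectively.

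\medskip\noindent\textbf{Imaginary quadratic fields.} Exclude the finitely many imaginary quadratic $k$ that lie in the Hilbert class field of some $M$ of class number at most 4, or in an endomorphism field of \cite[Table 11]{FKRS}. Then $\cS(k)\supseteq\cS(\Q)$, and the tables show that only $J(C_1)$, $J(C_3)$, and $C_{4,1}$ can be new. These require $H\subseteq kM$, which forces $M$ to have class number 1. Then $\beta_{-1}=(-m,-1)$ is ramified exactly at $\infty$ and at the prime that ramifies in $M$, and $\Q(i)$ splits $\beta_{-2}$. Consequently:
\begin{itemize}
\item $J(C_1)$ and $C_{4,1}$ occur over $k$ if and only if one of $2,3,7,11,19,43,67,163$ does not split in $k$;
\item $J(C_3)$ occurs over $k$ if and only if one of $2,3,11$ does not split in $k$.
\end{itemize}

\section{Tables}

Tables~\ref{tab1} and~\ref{tab2} are to be read as in \S\ref{overview}. A generator $[d]$ presupposes that $d$ divides the discriminant of $M$, and it may be the identity. The symbol is imposed only when the generators form a basis of $\Gamma$. A dash means that there is no condition. Table~\ref{tab3} uses the terminology of \S\ref{overview2}; either entry in a row suffices, and a blank entry cannot be used.

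\begin{table}[ht]
\centering\small
\setlength{\extrarowheight}{2pt}
\caption{Groups with $G^0=\U(1)$ and $M\subseteq k$.}\label{tab1}
\vspace{4pt}
\begin{tabular}{llll}
$G$&generators of $\Gamma$&condition over $\Q$&symbol\\\hline
$C_1$, $C_3$&none&--&--\\
$C_2$&$[u]$&--&$(-u,x)$\\
$C_4$&$[2]$&--&$(-1,x)$\\
$C_6$&$[3]$&--&$(-3,x)$\\
$D_2$&$[u],[v]$&$M$ splits $(-u,-v)$&$(-uy,-vx)$\\
$D_3$&$[v]$&$M$ splits $(-3,-v)$&$(-3y,-v)$\\
$D_4$&$[2],[v]$&$M$ splits $(-1,-v)$&$(x,-y)$\\
$D_6$&$[3],[v]$&$M$ splits $(-3,-v)$&$(-3y,-vx)$\\
$T$&none&$M$ splits $(-1,-1)$&--\\
$O$&$[2]$&--&--\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\setlength{\extrarowheight}{2pt}
\caption{Groups with $G^0=\U(1)$ and $M\not\subseteq k$. Here $\tau=[\fa]c$ and $\beta_t=(-m,t\,\Nm\fa)$.}\label{tab2}
\vspace{4pt}
\begin{tabular}{llll}
$G$&generators of $\Gamma$&condition over $\Q$&symbol\\\hline
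$J(C_1)$&$\tau$&--&$\beta_{-1}$\\
$J(C_2)$&$[u],\tau$&$\Q(\sqrt{-u})$ splits $\beta_{-1}$&$\beta_{-1}\cdot(-u,x)$\\
$J(C_3)$&$\tau$&$\Q(\sqrt{-3})$ splits $\beta_{-1}$&$\beta_{-1}$\\
$J(C_4)$&$[2],\tau$&$\Q(i)$ splits $\beta_{-1}$&$(-1,x)$\\
$J(C_6)$&$[3],\tau$&$\Q(\sqrt{-3})$ splits $\beta_{-1}$&$\beta_{-1}\cdot(-3,x)$\\
$J(D_2)$&$[u],[v],\tau$&$\beta_{-1}\simeq(-u,-v)$&$(-uy,-vx)$\\
$J(D_3)$&$[v],\tau$&$\beta_{-1}\simeq(-3,-v)$&$(-3y,-v)$\\
$J(D_4)$&$[2],[v],\tau$&$\beta_{-1}\simeq(-1,-v)$&$(x,-y)$\\
$J(D_6)$&$[3],[v],\tau$&$\beta_{-1}\simeq(-3,-v)$&$(-3y,-vx)$\\
$J(T)$&$\tau$&$\beta_{-1}\simeq(-1,-1)$&--\\
$J(O)$&$[2],\tau$&$\beta_{-1}\simeq(-1,-1)$&--\\\hline
$C_{2,1}$&$\tau$&--&$\beta_1$\\
$C_{4,1}$&$\tau$&$\Q(i)$ splits $\beta_{-2}$&$(-1,-m)$\\
$C_{6,1}$&$\tau$&$\Q(\sqrt{-3})$ splits $\beta_1$&$\beta_1$\\
$D_{4,1}$&$[v],\tau$&$\beta_{-2}\simeq(-1,-v)$&$(-m,-y)$\\
$D_{6,1}$&$[v],\tau$&$\beta_{-3}\simeq(-3,-v)$&$(-3y,vm)$\\
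$O_1$&$\tau$&$\beta_{-2}\simeq(-1,-1)$&--\\\hline
$D_{2,1}$&$[u],\tau$&$\Q(\sqrt{um})$ splits $\beta_1$&$\beta_1\cdot(um,x)$\\
$D_{3,2}$&$\tau$&$\Q(\sqrt{3m})$ splits $\beta_1$&$\beta_1$\\
$D_{4,2}$&$[2],\tau$&$\Q(\sqrt{m})$ splits $\beta_1$&$(m,x)$\\
$D_{6,2}$&$[3],\tau$&$\Q(\sqrt{3m})$ splits $\beta_1$&$\beta_1\cdot(3m,x)$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\setlength{\extrarowheight}{2pt}
\caption{Groups with $G^0=\U(1)\times\SU(2)$ or $\U(1)\times\U(1)$. Here $M_1\ne M_2$.}\label{tab3}
\vspace{4pt}
\begin{tabular}{lll}
$G$&fields elliptic over $k$&admissible surface\\\hline
$\U(1)\times\SU(2)$&$M_1\subseteq k$&\\
$N(\U(1)\times\SU(2))$&$M_1\not\subseteq k$&\\
$F$&$M_1M_2\subseteq k$&of degree 1\\
$F_a$&$M_1\subseteq k$, $M_2\not\subseteq k$&\\
$F_{ab}$&$kM_1=kM_2\ne k$&of degree 2\\
$F_{a,b}$&$[kM_1M_2:k]=4$&\\
$F_{ac}$&&of degree 4\\\hline
\end{tabular}
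\end{table}

\clearpage
\end{document}
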